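# Homogeneity and unirationality of Fano manifolds with nef and big tangent bundle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let X be a complex Fano manifold with nef and big tangent bundle. We prove that X is unirational. When X has Picard number one and some symmetric power of T_X is globally generated, we prove that X is homogeneous as soon as the contraction of T\*X has fibres of the largest possible dimension over one minimal symplectic leaf. Global generation is unnecessary if that leaf has dimension greater than dim X. This characterizes the spaces G/P associated with long roots, with no hypothesis on rational curves or automorphisms.

## 1. Introduction

Campana and Peternell [CP] conjectured that a Fano manifold with nef tangent bundle is rational homogeneous. The main known results are these.

* The conjecture holds in dimension at most five, by work of Campana–Peternell, Mok, Hwang, Watanabe and Kanemitsu (see [MOSWW, Kan]). The preprint [OA1] proves it in dimension six.
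* It holds when all elementary contractions are smooth ℙ¹-fibrations [OSWW], and when T_X is big and 1-ample [SW].
* Occhetta, Solá Conde and Watanabe [OSW] treat 2-uniform families of minimal rational curves, under a Hartshorne-type bound. Their method gives quadrics, Grassmannians of lines, the spinor tenfold and the Cayley plane, besides projective spaces. It rests on Ein's classification of smooth varieties with smooth dual, since completed by Fedorov [Fe].
* Mok and Hong–Hwang [HH] recognize every long-root space G/P, but they assume that the variety of minimal rational tangents is already that of G/P.

Throughout, X is a Fano manifold of dimension n with T_X nef and big. According to Wang's preprint [Wa], bigness follows from nefness. We keep it as a hypothesis and do not use that result.

The natural map
$$\pi:T^*X\longrightarrow Y=\operatorname{Spec}\bigoplus_{r\ge0}H^0(X,\mathrm{Sym}^rT_X)$$
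is a symplectic resolution. The cone Y has finitely many symplectic leaves 𝓛, and
$$\dim\pi^{-1}(\mathcal L)\le n+\tfrac12\dim\mathcal L.\tag{1}$$
As usual, 𝓛 is *relevant* if equality holds. We call a leaf 𝓛 ≠ {0} *minimal* if its closure is 𝓛 ∪ {0}. Minimal leaves always exist.

**Theorem A.** *Suppose that X has Picard number one and n ≥ 2. The following are equivalent.*

1. *X ≅ G/P_α, where G is simple and α is a long simple root. (In types A, D, E every root is long.)*
2. *Some minimal leaf is relevant, and Sym^r T_X is globally generated for some r ≥ 1.*
3. *Some minimal leaf 𝓛 is relevant, and the fibres of π over two general points of 𝓛 have disjoint images in X.*

*The disjointness in (3) is automatic if dim 𝓛 > n. Thus a relevant minimal leaf of dimension greater than n forces X to be homogeneous.*

The group G is constructed in the proof, and every simple type occurs. The second theorem needs no additional hypothesis and allows any Picard number.

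**Theorem B.** *Every Fano manifold X with nef and big tangent bundle admits a dominant morphism 𝔸ⁿ → X. In particular, X is unirational. Moreover, every projective crepant resolution of Y is the cotangent bundle of a projective manifold.*

To my knowledge both theorems are new. I do not prove the full Campana–Peternell conjecture. The relevance hypothesis in Theorem A is a real restriction: it fails for the short-root spaces IG(k,2m) with 1 < k < m, F₄/P₃ and F₄/P₄. I also do not know whether the disjointness condition can be dropped.

Theorem A uses the recent classification of contact Fano manifolds: *every contact Fano manifold is contact-isomorphic to the adjoint variety of a simple Lie algebra* ([OA2], [HLW, Theorem 1.1]; see also [Fu]). It is the only unrefereed result on which our proofs depend, and Theorem B does not use it.

The idea of studying the contact structure on the strata of Y comes from [SW, MOSWW]. The classification supplies a group acting on a minimal leaf, and the difficulty is to make it act on X. Our main tool is a symplectic form of Terracini's lemma, Theorem 3.1.

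## 2. The contraction

Let ϑ be the tautological 1-form on T\*X, and put ω = dϑ. For Z ⊂ T\*X, write Z_x = Z ∩ T_x\*X.

Since −K of ℙ(T_X) is 𝒪(n), the basepoint-free theorem shows that 𝒪(r) is globally generated for *all* r ≫ 0. Hence π is projective and birational, π⁻¹(0) is set-theoretically the zero section, and
$$Y\setminus\{0\}\to (Y\setminus\{0\})/\mathbb C^*\ \text{ is a principal }\mathbb C^*\text{-bundle.}\tag{2}$$
The map π is finite on each T_x\*X, being proper and affine there.

We use the following facts from Kaledin [Ka].

**(F1)** The leaves of Y are finitely many smooth, connected, locally closed, ℂ\*-stable symplectic subvarieties (𝓛, ω_𝓛). The closure of a leaf is a union of leaves, and (1) holds.

**(F2)** On the smooth locus of any subvariety of π⁻¹(𝓛), we have ω = π\*ω_𝓛. Let ϑ_𝓛 be the contraction of ω_𝓛 with the Euler field. It follows that ϑ = π\*ϑ_𝓛 along every holomorphic arc in π⁻¹(𝓛).

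**(F3)** Hamiltonian flows of local holomorphic functions on Y preserve the leaves and are locally transitive on them. They lift to T\*X, since π is proper. Consequently each irreducible component of π⁻¹(𝓛) is an analytically locally trivial bundle over 𝓛.

Call W ⊂ T\*X a *relevant variety over 𝓛* if it is the closure of a component of π⁻¹(𝓛) of dimension n + ½ dim 𝓛. Such a variety is conic.

**Lemma 2.1.** *Let W ⊂ T\*X be closed and irreducible, with dim W = n+k and dim π(W) ≤ 2k. Then W is relevant over a leaf of dimension 2k.*

*Proof.* Let 𝓛 be the leaf containing the generic point of π(W), and let 2k′ be its dimension. By (1), k ≤ k′. The fibres of π|_W have dimension at least n−k. By (1) and (F3), the fibres over 𝓛 have dimension at most n−k′. Hence k = k′. ∎

**Lemma 2.2.** *Let 𝓛 be a leaf of dimension 2k. Then dim π⁻¹(𝓛)_x ≤ k for every x. If W is relevant over 𝓛, the following also hold.*

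*(a) W dominates X. For general ξ ∈ W lying over x, the differential dπ maps T_ξW_x ⊂ T_x\*X isomorphically onto a Lagrangian subspace.*

*(b) For such ξ, let ζ ∈ T_ξW_x, and let u ∈ T_ξW have image v ∈ T_xX. Then*
$$\omega_{\mathcal L}(d\pi\,\zeta,d\pi\,u)=\langle\zeta,v\rangle,\qquad \vartheta_{\mathcal L}(d\pi\,u)=\langle\xi,v\rangle.\tag{3}$$

*(c) The map W → X × Y is finite and birational onto its image.*

*Proof.* By (F2), π⁻¹(𝓛)_x maps finitely onto an isotropic subvariety of 𝓛. This gives the bound and (a). Part (b) is (F2).

Finiteness in (c) is clear. Over a general point of the image, the map is étale. The second formula in (3) then recovers ξ from the tangent space of the image, so the map has degree one. ∎

## 3. Joins of relevant varieties

Let W₁, W₂ be relevant over leaves 𝓛₁, 𝓛₂ of dimensions 2k₁, 2k₂. Let C be a component of W₁ ×_X W₂ that dominates X. Define
$$s:C\to T^*X,\quad s(\xi_1,\xi_2)=\xi_1+\xi_2,\qquad m=(\pi,\pi):C\to Y\times Y.$$

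**Theorem 3.1.** *The closure of s(C) is a relevant variety. More precisely, let c ∈ C be general, and put δ = dim ker ds_c and I = dm(T_cC). Then, for the form ω_{𝓛₁} ⊕ ω_{𝓛₂},*
$$I^\perp=dm(\ker ds_c),\qquad \operatorname{codim}I=\delta.\tag{4}$$
*The closure of s(C) is relevant over a leaf of dimension 2k, where k = k₁+k₂−δ.*

*Proof.* The variety C has dimension n+k₁+k₂ and dominates both factors. Write c = (ξ₁, ξ₂) and T_i = T_{ξ_i}(W_i)_x ⊂ T_x\*X. Then
$$\ker ds_c=\{(\zeta,-\zeta):\zeta\in T_1\cap T_2\}.$$

The space I contains the Lagrangian subspace dπ(T₁) ⊕ dπ(T₂), so I^⊥ is contained in that subspace. By (3), a vector (dπ ζ₁, dπ ζ₂) is orthogonal to I exactly when ⟨ζ₁+ζ₂, v⟩ = 0 for all v ∈ T_xX. This proves (4). It follows that ker dm + ker ds has codimension dim I − δ = 2k in T_cC.

The map m is proper and Y is affine. Hence π∘s is locally constant on the fibres of m, and d(π∘s) kills ker dm + ker ds. Therefore dim π(s(C)) ≤ 2k. Since dim s(C) = n+k, Lemma 2.1 applies. ∎

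Because s\*ϑ is the sum of the two tautological forms, we also have, generically on C,
$$s^*\omega=m^*(\omega_{\mathcal L_1}\oplus\omega_{\mathcal L_2}).\tag{5}$$

## 4. Adjoint varieties

Let G be a simply connected simple group, with Lie algebra 𝔤 and Killing form κ. Let 𝕆 ⊂ 𝔤 be the minimal nilpotent orbit. Its Liouville form is given by ϑ([w,p]) = κ(p,w). The adjoint variety is S = 𝕆/ℂ\* = G/Q.

By a *Schubert cone* we mean the preimage in 𝕆 of a Schubert variety of S, for any Borel subgroup. We use two standard facts.

* The closure in 𝔤 of a Schubert cone is normal. Every regular function of degree one on the cone is the restriction of a linear form on 𝔤 [BK, Chapter 3].
* G has finitely many orbits on S × S. Each contains a pair of long root lines. Each is simply connected, because an intersection of two parabolic subgroups is connected. The open orbit is {κ ≠ 0}.

**Proposition 4.1.** *Let H ⊂ Q be a closed subgroup such that G/H → S has a section. Then H surjects onto the Levi quotient L = Q/Q_u.*

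*Proof.* Let H̄ be the image of H in L, and suppose that H̄ ≠ L.

*Case 1: H̄ is reductive.* Then L/H̄ is affine of positive dimension. So some nontrivial irreducible L-module U has an H̄-fixed vector, and so does U\*. The homogeneous bundle on S associated with U, and its dual, therefore have nonzero sections.

By irreducibility both bundles are globally generated, hence trivial. Thus U is a G-module on which Q_u acts trivially. As G is simple, U is trivial, a contradiction.

*Case 2: H̄ is not reductive.* By the Borel–Tits theorem, H̄ lies in a maximal parabolic subgroup of L. We obtain a section Σ of G/Q′ → S, where Q′ is obtained from Q by marking one more node i.

For classical groups, the projections between flag varieties that admit a section are classified in [MOS]. Up to diagram isomorphism, they are
$$A_{2m-1}(1,2m-1)\to A_{2m-1}(1)\ \ (m\ge2),\qquad B_3(1,3)\to B_3(1),$$
$$D_m(m-1,m)\to D_m(m-1)\ \ (m\ge4).$$
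No base in this list is the adjoint variety of its group. So G is exceptional.

Then Q corresponds to one node, which we label 0. The group Pic S is generated by the highest root α̃ = ϖ₀. Hence for some integer a, the line bundle of weight λ = ϖ_i − aϖ₀ is trivial on Σ.

Give this line bundle a metric invariant under a maximal compact subgroup. Its curvature has constant signature (n₊, n₀, n₋). These numbers count the roots β in the nilradical of Q′ according to the sign of (λ,β).

On Σ the curvature is i∂∂̄φ for a smooth real function φ. Put d = dim S. At a maximum and at a minimum of φ we obtain
$$d\le n_-+n_0,\qquad d\le n_++n_0.$$

Put e = dim Q/Q′, so that n₊+n₀+n₋ = d+e. The e roots tangent to Q/Q′ have (λ,β) > 0. The first inequality therefore forces n₊ = e, and (λ,β) ≤ 0 for all the other roots.

Write c_j(β) for the coefficient of α_j in β. Then (λ,β) is a positive multiple of c_i(β) − a′c₀(β), for a constant a′. Taking β = α̃ − α₀ gives a′ ≥ c_i(α̃). So every root counted by n₀ has c₀ = 1 and c_i = c_i(α̃).

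The involution β ↦ α̃ − β now shows that n₀ ≤ N, where N is the number of roots with c₀ = 1 and c_i = 0. Thus d ≤ e+N. In Bourbaki's numbering the values are as follows.

| G | d | nodes i | e + N |
|---|---|---|---|
| G₂ | 5 | 1 | 1+1 |
| F₄ | 15 | 2, 3, 4 | 6+1, 7+2, 5+5 |
| E₆ | 21 | 1, 3, 4, 5, 6 | 5+10, 8+4, 9+1, 8+4, 5+10 |
| E₇ | 33 | 2, …, 7 | 15+6, 15+1, 22+2, 21+4, 17+8, 10+16 |
| E₈ | 57 | 1, …, 7 | 33+12, 42+7, 47+6, 53+4, 50+3, 42+2, 27+1 |

Only E₈ with i = 4 survives. Here the Levi factor of Q′ has type A₁A₂A₃, so H\*(G/Q′,ℚ) is generated in degrees at most 8. The section gives a surjection of this ring onto H\*(S,ℚ).

But H^{2j}(S,ℚ) is one-dimensional for j ≤ 4. So H\*(S,ℚ) would be generated by the hyperplane class and have dimension 58. Its dimension is 240, a contradiction. ∎

## 5. Proof of Theorem A

### 5.1. The easier implications

**(1) ⇒ (2).** Here T_X is globally generated. Put dim 𝕆 = 2ℓ, and let B ⊂ P_α be a Borel subgroup.

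Opposite Schubert cells have complementary dimensions. By the Chevalley involution, this gives dim Be_α + dim Be_{−α} = 2ℓ+1. Since α is simple, dim Be_{−α} = dim Be_α + 1. Hence the closure V of Be_α in 𝕆 has dimension ℓ.

It lies in 𝕆 ∩ 𝔫, where 𝔫 is the nilradical of 𝔭_α. This intersection is isotropic, so V is one of its components and is P_α-stable.

Thus E = G ×_{P_α} V ⊂ T\*X has dimension n+ℓ. The moment map factors through a finite map Y → 𝔤, so π(E) is a single G-orbit of dimension 2ℓ, with closure π(E) ∪ {0}. By Lemma 2.1 it is a relevant minimal leaf.

**(2) ⇒ (3).** The sections of Sym^r T_X embed each ℙ(T_x\*X). Together with the freeness property (2) of §2, this shows that π is an injective immersion on each T_x\*X ∖ {0}.

Suppose that disjointness fails. Then the proper map
$$\pi^{-1}(\mathcal L)\times_X\pi^{-1}(\mathcal L)\to\mathcal L\times\mathcal L\tag{6}$$
is surjective. Choose an arc p(t) in 𝓛 with p(0) = q and ϑ_𝓛(p′(0)) ≠ 0. After a substitution t = u^N, the arc (p(t), q) lifts to an arc (ξ(u), η(u)) lying over some x(u).

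Injectivity gives ξ(0) = η(0), and immersivity gives ξ − η = O(u^N). On the other hand, (F2) gives
$$\langle\xi-\eta,x'(u)\rangle=\vartheta_{\mathcal L}\Big(\frac{d}{du}p(u^N)\Big),$$
which has order exactly N−1. This is a contradiction.

**The last assertion of Theorem A.** By Lemma 2.2, the source of (6) has dimension at most n + dim 𝓛. So (6) is not dominant when dim 𝓛 > n.

### 5.2. Setup for (3) ⇒ (1)

Let 𝓛 be as in condition (3), of dimension 2ℓ. The ℂ\*-action on 𝓛 is free, and ω_𝓛 has weight one. As 𝓛 is minimal, 𝓛/ℂ\* is a projective contact manifold with ample contact line bundle. By [OA2, HLW], we may identify (𝓛, ϑ_𝓛) with the minimal orbit 𝕆 ⊂ 𝔤 of a simple Lie algebra.

Choose a component E of π⁻¹(𝓛) of dimension n+ℓ. It is closed in the complement of the zero section. Write μ: E → 𝕆 ⊂ 𝔤 for the restriction of π.

Fix Hermitian norms on T\*X and 𝔤. There is a constant K such that
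$$|\mu(\xi)+\mu(\eta)|\le K|\xi+\eta|\qquad\text{for all }x\in X,\ \xi,\eta\in E_x.\tag{7}$$
Indeed, by homogeneity and symmetry we may assume |ξ| = 1 ≥ |η|. The unit vectors of E form a compact set, and μ extends locally to a holomorphic map on T\*X. Since μ(−η) = −μ(η), this proves (7) when |ξ+η| is small. Otherwise (7) holds because its left side is bounded.

### 5.3. A finite map to a flag variety

Let C be any component of E ×_X E that dominates X. Put Ξ = m(C), a closed subvariety of 𝕆 × 𝕆, and put μ₂(ξ,η) = μ(ξ)+μ(η).

**Lemma 5.1.** *The variety Ξ is G-stable, and κ(p,q) = 0 on Ξ.*

*Proof.* By (7), the regular map μ₂ is bounded on each fibre of s, hence locally constant there. By (4), the differential of (p,q) ↦ p+q kills I^⊥. This is the moment map of the diagonal G-action. So the vector fields of that action lie in I^{⊥⊥} = I, and Ξ is G-stable.

The variety Ξ is also stable under scaling either factor. By the disjointness hypothesis, Ξ ≠ 𝕆 × 𝕆. Hence it misses the open orbit {κ ≠ 0}. ∎

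**Proposition 5.2.** *There are a Lagrangian Schubert cone V, with stabilizer P, and a finite morphism ι: X → X′ = G/P with the following properties.*

*(a) V spans the nilradical of 𝔭.*

*(b) For x′ = gP, put V_{x′} = gV. The map ξ ↦ (x, μ(ξ)) identifies E with {(x,p) : p ∈ V_{ι(x)}}.*

*(c) Let 𝔫_x = T\*_{ι(x)}X′ be the span of V_{ι(x)}, and let ρ: 𝔫_x → T_x\*X be the transpose of dι. Then ρ(μ(ξ)) = ξ for all ξ ∈ E_x.*

*Proof.* Let x be general. Applying Lemma 5.1 to all components C, we see that μ(E_x) spans a κ-isotropic subspace.

Let V be a component of μ(E_x), and let 𝔫 be its span. Since V is a Lagrangian cone, an element w ∈ 𝔤 is tangent to V exactly when its Hamiltonian κ(w,·) vanishes on V. (This observation is familiar for Legendrian varieties; compare [Bu].) So the stabilizer of V has Lie algebra 𝔭 = 𝔫^⊥.

Now 𝔫 is an ideal of 𝔭 on which κ vanishes. By Cartan's criterion it is solvable, and so lies in a Borel subalgebra 𝔟. Being spanned by nilpotent elements, it lies in [𝔟,𝔟]. Hence 𝔭 ⊃ 𝔟. Thus 𝔭 is parabolic with nilradical 𝔫, and V is a Schubert cone.

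Up to conjugacy there are only finitely many Lagrangian Schubert cones V. For each of them, the set
$$\widetilde X_V=\{(x,gP):gV\subset\mu(E_x)\}$$
is closed in X × G/P. It is finite over X, since dim E_x ≤ ℓ. The corresponding families of translates sweep out finitely many closed subsets of the image of E in X × 𝕆, and their union is dense. As E is irreducible, one V suffices: every μ(E_x) is a union of translates of V.

Suppose that two translates occur for a general x, with parabolics 𝔭 and 𝔭′. Isotropy gives 𝔫′ ⊂ 𝔭. In a common Cartan subalgebra, these conjugate parabolics are defined by Weyl-conjugate real elements h and h′. The inclusion says that β(h′) > 0 implies β(h) ≥ 0, for every root β. So h and h′ lie in a common closed Weyl chamber, and h = h′. The two translates therefore coincide.

The main component of X̃_V is thus finite and birational over X. It is the graph of a morphism ι. The image of E in X × 𝕆 is a bundle over X with normal fibre V, so Lemma 2.2(c) proves (b).

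Since μ is surjective, ι is not constant. It is finite because X has Picard number one.

Finally, the formula for the Liouville form of 𝕆, together with (3), gives ⟨ξ,v⟩ = κ(μ(ξ), dι(v)). This is (c). ∎

In particular dim X′ ≥ 2, so 𝔤 ≠ 𝔰𝔩₂ and ℓ ≥ 2. Moreover C = E ×_X E is irreducible and normal.

The variety Ξ is a homogeneous bundle over 𝕆 whose fibres Ξ_q are Schubert cones. Hence Ξ is normal. Its open G × (ℂ\*)²-orbit Ξ° contains a pair of root vectors (e_β, e_γ).

We have γ ≠ −β by Lemma 5.1, and γ ≠ β because ℓ ≥ 2. The maximal torus therefore scales the two vectors independently, and Ξ° is a single G-orbit.

### 5.4. Connectedness

**Proposition 5.3.** *We have m_\*𝒪_C = 𝒪_Ξ.*

*Proof.* By Theorem 3.1, the closure W of s(C) is relevant over a leaf 𝓛′ of dimension 2k, where k = 2ℓ−δ. Let W^ν be its normalization, and put 𝒜 = 𝒪(W^ν). Then Spec 𝒜 is finite over the closure of 𝓛′. By (F3), it is étale over 𝓛′.

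Let O be the nilpotent orbit of e_β+e_γ, and let 𝒜′ be the coordinate ring of the normalization of Ō. Through s and μ₂, both 𝒜 and 𝒜′ are graded subrings of 𝒪(C). Put ℬ = 𝒜 ∩ 𝒜′.

*Step 1: 𝒜 and 𝒜′ are finite over ℬ.*

Let 𝒲 be the closure of {(x, μ₂(c)) : c ∈ C lying over x} in the vector bundle with fibres 𝔫_x. By (7) and Proposition 5.2(c), we have |a| ≤ K|ρ(a)| on 𝒲. So ρ: 𝒲 → W is finite and surjective.

The normalized trace of the map (x,a) ↦ a is a morphism μ̄: W^ν → 𝔤, homogeneous of degree one. At a general point w ∈ W_x it is the average of the preimages of w in 𝒲. Hence, everywhere on W^ν,
$$\bar\mu(w)\in\mathfrak n_x,\qquad \rho(\bar\mu(w))=w,\tag{8}$$
where on the right w stands for its image in W.

Let Ĉ ⊃ C be the bundle over X with fibre V̄ × V̄, where V̄ = V ∪ {0}. It is normal. The map s extends to it by (x,p,q) ↦ ρ(p+q), and this extension lifts to W^ν.

Functions on Ĉ are bigraded in nonnegative degrees, and μ̄∘s is symmetric of total degree one. So μ̄∘s(ξ,η) = τ(ξ)+τ(η) for a morphism τ: E → 𝔤 of degree one.

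By (F3), the Stein factorization of E/ℂ\* → S is étale over S. Since S is simply connected, it is trivial. So τ descends to 𝕆, where it is the restriction of a linear map τ ∈ End 𝔤. We conclude that
$$\bar\mu\circ s=\tau\circ\mu_2 .$$
The coordinates of this map therefore lie in ℬ.

By (8), their only common zero on Spec 𝒜 is the vertex. Next, the proper map 𝒲 → Ō is surjective. For (x,a) ∈ 𝒲, equation (8) gives τa ∈ 𝔫_x and ρ(τa) = ρ(a). So τa = 0 implies a = 0, and the only common zero on Spec 𝒜′ is also the vertex. This proves Step 1. In particular, ℬ is a finitely generated normal domain.

*Step 2: Spec 𝒜 → Spec ℬ is étale in codimension one.*

Both Spec 𝒜 and Spec 𝒜′ are symplectic outside codimension two. The Kostant–Kirillov form of O pulls back to the restriction of ω_𝓛 ⊕ ω_𝓛 on the orbit Ξ°. By (5) and (F2), the two symplectic forms therefore have the same pull-back to C.

Poisson brackets can be computed from this pull-back. So the two brackets agree on ℬ, and ℬ is a Poisson subalgebra.

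At a general point of any prime divisor of Spec 𝒜, the Jacobian of the map to Spec ℬ is a unit times the pull-back of the Pfaffian of the Poisson tensor of ℬ. If the ramification index is e, the Jacobian has order e−1, while the order of a pull-back is divisible by e. Hence e = 1.

*Step 3: conclusion.*

Let Ξ′ → Ξ be the finite part of the Stein factorization of m. The map C → Spec 𝒜 factors through Ξ′. We claim that Ξ′ → Ξ × Spec 𝒜 is birational onto its image.

A general fibre of m has pure dimension (n+2ℓ) − (4ℓ−δ) = n−k. By Proposition 5.2(b), it embeds in X. A general fibre of W^ν → Spec 𝒜 is irreducible of the same dimension n−k. So s maps each component of a general fibre of m onto such a fibre. Two components giving the same point of Spec 𝒜 thus have the same image in X, and they coincide. This proves the claim.

The map Ξ° → O is a homogeneous fibration, and O → Spec ℬ is quasi-finite. By the claim and Step 2, Ξ′ is étale in codimension one over Ξ°. By purity it is étale over Ξ°.

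This cover is (ℂ\*)²-equivariant. It descends to a connected étale cover of a G-orbit in S × S, which must be trivial. Hence Ξ′ → Ξ is finite and birational. It is an isomorphism because Ξ is normal. ∎

### 5.5. Local Hamiltonian flows come from G

For q ∈ 𝕆, put X′_q = {x′ : q ∈ V_{x′}}. Then μ⁻¹(q) is identified with ι⁻¹(X′_q).

**Lemma 5.4.** *Let f be a holomorphic function on Y near q ∈ 𝓛. Let φ_t be its Hamiltonian flow, and write q(t) = φ_t(q). There is a holomorphic path g(t) in G, with g(0) = 1, such that the bijection*
$$\varphi_t:\iota^{-1}(X'_q)\to\iota^{-1}(X'_{q(t)})$$
*satisfies ι∘φ_t = g(t)∘ι. The path can be chosen to depend holomorphically on q.*

*Proof.* For ξ ∈ E_x, let v_ξ ∈ T_xX be the projection of the Hamiltonian vector of f∘π at ξ. Consider the holomorphic function (ξ,η) ↦ ⟨η, v_ξ⟩ on the part of C where μ(ξ) lies in a small neighbourhood U of q.

By Proposition 5.3 it descends to Ξ. It has degree one in the second variable, so it is linear on each Schubert cone Ξ_{q′}. These cones form a homogeneous bundle. After shrinking U, we therefore get a holomorphic map w: U → 𝔤 with
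$$\langle\eta,v_\xi\rangle=\kappa\big(w(\mu\xi),\mu\eta\big).$$

By Proposition 5.2(c), the left side is κ(dι(v_ξ), μη). The vectors μη span 𝔫_x. Hence dι(v_ξ) is the value at ι(x) of the vector field w(μξ).

This element of 𝔤 depends only on μξ. Take for g(t) the solution of g′g⁻¹ = w(q(t)) with g(0) = 1. ∎

Since Ξ_q is the union of the cones V_{ι(x)} for x ∈ ι⁻¹(X′_q), we have g(t)Ξ_q = Ξ_{q(t)}. The stabilizer of Ξ_q is a proper subgroup of G containing the stabilizer of [q] ∈ S.

Suppose first that this inclusion is strict. Then the stabilizer of [q] is not a maximal parabolic. So G = SL_{r+1}, and Ξ_q depends only on the image of q under one of the two projections S → ℙ^r. By symmetry and Lemma 5.1, Ξ is the preimage of the diagonal of ℙ^r × ℙ^r.

In that case X′ = ℙ^r and V = 𝔫 ∖ {0}. Proposition 5.2(c) shows that ρ is injective. So ι is a finite submersion onto ℙ^r, hence an isomorphism, and we are done.

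We may therefore assume that the two stabilizers coincide. Then
$$g(t)[q]=[q(t)].\tag{9}$$

### 5.6. End of the proof

Pick x′ ∈ ι(X), and let j be the number of points of ι⁻¹(x′). Let Z ⊂ X′ be the constructible set of points with exactly j preimages. Put Z_q = Z ∩ X′_q, which depends only on [q].

Choose a Borel subgroup B fixing x′. Its highest root vector q₀ lies in V_{x′}, so x′ ∈ Z_{q₀}. Let Q ⊃ B be the stabilizer of [q₀]. Let H ⊂ Q be the stabilizer of Z_{q₀}. It is a constructible subgroup, hence closed.

Lemma 5.4 gives g(t)Z_q = Z_{q(t)}. By (9) and the local transitivity of the flows, all pairs ([q], Z_q) are G-conjugate. Locally, the conjugating element can be chosen holomorphically in q. Therefore
$$[q]\longmapsto\{g\in G: g[q_0]=[q],\ gZ_{q_0}=Z_q\}$$
is a holomorphic section of G/H → S. It is algebraic because S is projective.

By Proposition 4.1, Q = HQ_u. The group Q_u ⊂ B fixes x′. Hence Qx′ = Hx′ ⊂ Z_{q₀}.

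Given g ∈ G, choose g₁ with g₁[q₀] = g[q₀] and g₁Z_{q₀} ⊂ Z. Then gx′ ∈ g₁Qx′ ⊂ Z. Thus Z = X′.

So ι is a finite surjective morphism of smooth varieties whose fibres all have the same cardinality. It is étale, and hence an isomorphism, because X′ is simply connected.

Since X has Picard number one, P = P_α for a simple root α. The cone V is the closure of Be_β for a positive long root β. If β were not simple, a simple reflection would produce a larger B-orbit inside the isotropic variety 𝕆 ∩ [𝔟,𝔟]. This is impossible, as V is Lagrangian.

So β is simple, and e_β ∈ 𝔫 forces β = α. Hence α is long. ∎

## 6. Proof of Theorem B

In this section the Picard number of X is arbitrary.

### 6.1. Every crepant resolution is a cotangent bundle

Let N → Y be a projective crepant resolution. The ℂ\*-action lifts to N, and ω extends to a symplectic form of weight one [Na, §1]. At a fixed point, the tangent weights therefore occur in pairs with sum 1.

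Let b be the largest tangent weight at any fixed point, and suppose that b ≥ 2. Take a point where b occurs. Let F be the component through it of the fixed locus of the group of b-th roots of unity.

By (2), F lies over 0 ∈ Y, so it is a projective manifold. The ℂ\*-action on F is nontrivial, so some fixed point of F has a negative tangent weight in F. That weight is divisible by b. Its symplectic partner in N is then at least b+1, a contradiction.

Thus all weights are 0 or 1. Every point of N has a limit as t → 0, and every Białynicki-Birula cell is open. Hence the fixed locus is a connected projective manifold X⁺, and N is a vector bundle over X⁺ with its scaling action.

The contraction of ω with the Euler field has weight one and kills the Euler field. In bundle coordinates it therefore has the form Σ a_{ij}(y) η_i dy_j. It defines a bundle map N → T\*X⁺ that preserves the symplectic forms, and so is an isomorphism.

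### 6.2. Two affine fibrations

We use Namikawa's theorem [Na, §1 and Main Theorem], which says the following.

* The spaces H²(N,ℂ), for all projective crepant resolutions N of Y, are identified with one space 𝔥. Each N has a universal Poisson deformation (N_t)_{t∈𝔥}, whose symplectic form has class t.
* There are a finite group 𝖶 acting on 𝔥 and a finite arrangement of rational linear hyperplanes. For t outside the arrangement, N_t is isomorphic to the fibre over the class of t in the universal Poisson deformation of Y over 𝔥/𝖶. In particular it depends only on the 𝖶-orbit of t, and not on N.
* The open real chambers are exactly the 𝖶-translates of the ample cones of the resolutions.

For a cotangent bundle, the universal deformation is the family of twisted cotangent bundles. These are 𝔸ⁿ-bundles over the base.

Choose an ample class a on X. Then −a also lies in an open chamber. By §6.1, it is 𝖶-conjugate to an ample class a⁺ on a projective manifold X⁺ such that T\*X⁺ resolves Y. Hence
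$$Z:=(T^*X)_a\cong(T^*X^+)_{-a^+}.$$
The variety Z thus has two 𝔸ⁿ-bundle structures, u: Z → X and u⁺: Z → X⁺. Comparing symplectic classes gives
$$u^*a+(u^+)^*a^+=0.\tag{10}$$

We claim that (u,u⁺): Z → X × X⁺ is dominant. Otherwise the closure Γ of its image has dimension at most 2n−1. The class h = a+a⁺ is ample on Γ. By hard Lefschetz for intersection cohomology [BBD], the map
$$h:IH^{2n-2}(\Gamma)\to IH^{2n}(\Gamma)$$
is surjective. So aⁿ·1 = hγ for some γ.

Choose a smooth projective compactification Z̄ of Z that maps onto Γ. The decomposition theorem [BBD] gives a graded H\*(Γ)-linear injection IH\*(Γ) → H\*(Z̄). After rescaling, it sends 1 to 1. Restrict to Z and use (10). We obtain u\*aⁿ = 0. This is impossible, because u\*: H\*(X) → H\*(Z) is an isomorphism and aⁿ ≠ 0.

The map (u,u⁺) is therefore dominant. So u restricts to a dominant morphism on a general fibre 𝔸ⁿ of u⁺. ∎
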